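\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Modulus Fixing, Inflation, Supersymmetry Breaking and Dark Energy\\
in a No-Scale Model with a Bounded Gravitino Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an SU(2,1)/SU(2)$\times$U(1) no-scale model in which two
unconstrained chiral fields provide a Starobinsky plateau, a heavy inflaton, and
a de Sitter vacuum with adjustable gravitino mass and dark energy. Unlike in
earlier unified no-scale models, the modulus stays exactly at rest however the
inflaton moves, and the gravitino mass never exceeds about $0.3$ of the
inflationary Hubble rate, so one-loop corrections do not grow along the plateau.
The superpotential is elementary, and we prove stability along the whole
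trajectory. Its couplings grow only logarithmically with the ratio of the
inflaton and gravitino masses, and we show that a geodesic trajectory allows no
slower growth. The construction extends to any K\"ahler curvature and to a broad
class of potentials.
\end{abstract}

\maketitle

The mass scale of cosmological inflation, about $10^{13}$~GeV, lies ten orders of
magnitude above the TeV scale favoured for supersymmetry breaking, which lies in
turn fifteen orders of magnitude above the scale of dark energy. An effective
theory of all three must do more than contain a parameter for each. Its scalar
fields must remain under control from the inflationary plateau down to the
present vacuum, and its predictions for the cosmic microwave background (CMB)
must survive quantum corrections. Here we ask whether these demands can be met
with only two chiral fields.

A natural setting for this question is no-scale supergravity~\cite{noscale},
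which arises in string compactifications~\cite{Witten}. On the
SU(2,1)/SU(2)$\times$U(1) coset, with fields $T$ and $\phi$, the Starobinsky
potential~\cite{Staro} follows either from a Wess-Zumino superpotential with
$\phi$ as the inflaton~\cite{ENO6}, or from the Cecotti superpotential with $T$
as the inflaton~\cite{Cecotti,KL}. Ellis, Nanopoulos, Olive and
Verner~\cite{ENOV} added to the Wess-Zumino model a superpotential with two
constants $a_{1,2}$, and obtained a gravitino mass $a_1-a_2$ and a cosmological
constant $12a_1a_2$ without any further field. They later extended this unified
model to general K\"ahler curvature~\cite{ENOV2,ENOV3}.

The unified model has two weaknesses. First, its gravitino mass grows with the
canonical inflaton $x$ as $(M/16)\,e^{\sqrt{3/2}\,x}$, where $M$ is the inflaton
mass, and is about $45M$ when the CMB scales leave the horizon. It was shown
recently~\cite{EGKKO} that radiative corrections to the Wess-Zumino plateau grow
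with $x$ and can make its CMB predictions unreliable. Second, the inflaton exerts
a force on the modulus that quartic terms in the K\"ahler potential cannot cancel.
The modulus is therefore displaced and subsequently oscillates~\cite{ENOV}.

The Cecotti model has neither weakness~\cite{EGKKO}, but adding the superpotential
of~\cite{ENOV} to it produces a supersymmetric anti-de Sitter
vacuum~\cite{ENOV2}. Low-scale supersymmetry breaking has therefore been supplied
by a third field~\cite{ENOV3,Linde}, while known breaking within the
$R^2$ supergravity sector occurs at a high scale~\cite{Dalianis}. Two
superfields suffice if one is nilpotent~\cite{DZ}, but then its scalar is removed
by hand. When the scalar is restored at finite mass, it is again displaced by the
inflaton~\cite{DHWW}.

In this paper we remove both weaknesses without enlarging the field content. The
idea is to let the goldstino change direction along the trajectory. In the vacuum
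and on the plateau it lies along $\phi$, and in between it lies along the inflaton
multiplet. During this intermediate stage the $F$-term of $\phi$ changes by an
exponentially large factor, which connects the scales of inflation and
supersymmetry breaking.

We use reduced Planck units. For a K\"ahler potential $K$ and superpotential $W$,
let $Z=e^{K/2}W$, $F_i=\nabla_iZ$ and $\M_{ij}=\nabla_i\nabla_jZ$, where $\nabla$
is the K\"ahler-covariant derivative and the indices refer to a unitary frame.
The gravitino mass is $|Z|$, and the potential is $V=F^2-3|Z|^2$ with
$F^2=\sum_i|F_i|^2$. Its derivatives obey the standard identities~\cite{DD}
\begin{align}
\nabla_iV&=\M_{ij}\bar F_j-2\bar ZF_i\,,\label{d1}\\
\nabla_i\nabla_{\bar\jmath}V&=\M_{ik}\bar\M_{jk}+\delta_{ij}(F^2-2|Z|^2)
 -F_i\bar F_j-R_{i\bar\jmath k\bar l}\,\bar F_kF_l\,,\label{d2}\\
\nabla_i\nabla_jV&=\bar F_k\nabla_k\M_{ij}-\bar Z\M_{ij}\,.\label{d3}
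\end{align}
On the no-scale coset,
$R_{i\bar\jmath k\bar l}=(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})/3$.

The model has a K\"ahler potential with a single quartic coupling $b$,
\begin{equation}
K=-3\ln\left[T+T^\dagger-\frac{|\phi|^2}{3}+\frac b3\,(T+T^\dagger)\,\rho^2\right],
\qquad
\rho=\frac{|\phi|^2}{T+T^\dagger}-\frac32\left(\frac{T-T^\dagger}{T+T^\dagger}\right)^2,
\label{K}
\end{equation}
and a superpotential that is quadratic in $\phi$,
\begin{equation}
W=(2T)^{3/2}\left[A(T)+B(T)\,\frac{\phi}{\sqrt{2T}}+h(T)\,\frac{\phi^2}{4T}\right].
\label{W}
\end{equation}
To specify the three functions we write
\begin{equation}
z=\frac1{2T}\,,\qquad v=\frac{\sqrt3}{2}M(1-z)\,,\qquad \mu=\frac{3M}{20}\,,\qquad
\sinh\xi=\sinh\kappa\,\left(z\,e^{1-z}\right)^{5\kappa},
\label{xi}
\end{equation}
and set
\begin{align}
A&=a_1-a_2+\mu\left(1-\frac\xi\kappa\right),\label{A}\\
B&=\sqrt{v^2+3\mu^2}\,\sech\xi\,,\label{B}\\
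h&=2A-v^2\tanh\xi\left(\frac\kappa\mu\tanh^2\xi+\frac{Mz}{v^2+3\mu^2}\right).
\label{h}
\end{align}
The constants $a_1\ge a_2\ge0$ play the same roles as in~\cite{ENOV}. We
abbreviate $m=a_1-a_2$ and $a=a_1+a_2$, and fix $\kappa$ by
\begin{equation}
a=\mu\sech\kappa\,.
\label{kappa}
\end{equation}
We assume throughout that $\kappa\ge10$. For $M=3\times10^{13}$~GeV this means
$a\lesssim4\times10^8$~GeV, and a TeV gravitino corresponds to $\kappa\simeq23$.

The inflaton is $x=\sqrt{3/2}\,\ln2T$, and we call the line $T=T^\dagger$,
$\phi=0$ the valley. We shall prove the following four statements.
\begin{enumerate}
\item For every $b$, each solution of the single-field theory on the valley is an
exact solution of the full theory.
\item The potential on the valley has only one stationary point, a minimum at
$x=0$. There $V=12a_1a_2$, $m_{3/2}=a_1-a_2$, and the inflaton mass is
$M[1+{\cal O}(a/M)]$. For $x\ge1.7$, $V$ differs from the Starobinsky potential by
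the constant $-3m(2\mu+m)$ and a remainder smaller than $(0.12)^\kappa M^2$.
\item The gravitino mass satisfies $m\le m_{3/2}(x)\le m+0.15M$ for all $x$.
\item For all $x$, the three scalars transverse to the valley have
\begin{equation}
m_\perp^2\;\ge\;(2b-24\kappa^2)\,F^2\,,\qquad F^2=V+3m_{3/2}^2>0\,.
\label{main}
\end{equation}
\end{enumerate}
Thus $b>12\kappa^2$ suffices for stability. For example, $b=10^4$ covers
gravitino masses from $10$~GeV to $10^8$~GeV when the dark energy is small.

Before giving the proofs, we describe what each term does. The variable $\xi$
acts as a switch, falling from $\kappa$ in the vacuum to zero on the plateau.
While $\xi$ is large, the potential comes from the $F$-term of $T$, as in
single-superfield inflation~\cite{KT}, and $A$ follows the integral of the square
root of the Starobinsky potential, a function also used in~\cite{DZ,ENOV3}. When
$\xi$ is small, $A$ saturates and $\phi$ becomes a stabilizer
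field~\cite{Cecotti,KL,KLR}. The function $h$ cancels the force on $\phi$. The term
in $\rho^2$ is a scale-invariant version of the quartic stabilization
of~\cite{EKN,KL,KLR}. The new ingredients are the switch and the exact
cancellation of the force.

We begin with this cancellation. The valley is the fixed set of the isometries
$\phi\to-\phi$ and $(T,\phi)\to(T^\dagger,\phi^\dagger)$, so it is a geodesic. We
denote by a dot the derivative with respect to $\tau=x/\sqrt2$, and use a parallel
frame whose directions $1$ and $2$ point along $T$ and $\phi$. On the valley,
(\ref{W}) gives $Z=A$, $F_2=B$ and $\M_{22}=h$. Since
$d/d\tau=\nabla_1+\nabla_{\bar1}$, with $\nabla_{\bar1}Z=0$ and
$\nabla_{\bar1}F_j=\delta_{1j}Z$, we have
\begin{equation}
F_i=(\dot A,\,B)\,,\qquad
\M=\begin{pmatrix}\ddot A-A&\dot B\\ \dot B&h\end{pmatrix},\qquad
V=\dot A^2+B^2-3A^2\,.
\label{FM}
\end{equation}
The forces on ${\rm Im}\,T$ and ${\rm Im}\,\phi$ vanish because all the couplings
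are real. By (\ref{d1}), the force on ${\rm Re}\,\phi$ vanishes if and only if
\begin{equation}
\dot A\dot B+(h-2A)B=0\,.
\label{transport}
\end{equation}

To check this condition, we introduce
\begin{equation}
\chi=\tanh\xi\,,\quad \sigma=1-\chi^2\,,\quad q=\frac\kappa\mu\,,\quad
U=v^2+3\mu^2\,,\quad \ell=q\chi^2+\frac{\dot v}{U}\,,
\end{equation}
and note that $\dot v=Mz$ and $\ddot v=-2Mz/\sqrt3$. The last relation in
(\ref{xi}) can be written as
\begin{equation}
\sinh\xi=\sinh\kappa\;e^{-qI}\,,\qquad
I=\int_0^\tau v\,d\tau'=\frac34M\,(z-1-\ln z)\ge0\,.
\label{I}
\end{equation}
Hence $\dot\xi=-q\chi v$, and
\begin{equation}
\dot A=\chi v\,,\qquad \dot\chi=-q\sigma\chi v\,,\qquad \dot B=v\ell B\,,\qquad
h=2A-\chi v^2\ell\,.
\label{dots}
\end{equation}
These relations imply (\ref{transport}) identically. A geodesic along which the
transverse force vanishes is a consistent truncation, which proves the first
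statement. Eq.~(\ref{I}) also gives $0<\xi\le\kappa$, so $m\le A<m+\mu$, which is
the third statement. The Hubble rate on the plateau is $H\simeq M/2$, so the
gravitino mass saturates at about $0.3H$.

We turn next to supersymmetry breaking and dark energy. Substituting
(\ref{dots}) in (\ref{FM}) gives
\begin{equation}
F^2=v^2+3\mu^2\sigma\,,\qquad
V=\frac34M^2\left(1-e^{-\sqrt{2/3}\,x}\right)^2+3\mu^2\sech^2\xi-3A^2\,.
\label{V}
\end{equation}
At $x=0$ we have $\xi=\kappa$, and therefore
\begin{equation}
F_i=\left(0,\ \sqrt3\,(a_1+a_2)\right),\qquad m_{3/2}=a_1-a_2\,,\qquad
V=12\,a_1a_2\,.
\label{vac}
\end{equation}
The gravitino mass and the vacuum energy can thus be chosen independently, and
$a_2$ can absorb contributions from later phase transitions as in~\cite{ENOV}.
The obstruction found in~\cite{ENOV2} does not apply, because the inflaton gets
its mass from $A$ and not from a $T$--$\phi$ mixing term: $\dot B=0$ in the
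vacuum.

To see that there is no other stationary point, we differentiate (\ref{V}):
\begin{equation}
\dot V=2v\,\Gamma\,,\qquad \Gamma=\dot v-3\chi A+3\mu^2q\sigma\chi^2\,.
\label{Gamma}
\end{equation}
Since $m\le\mu\sech10$, we have $3A<0.46M$, so $\Gamma>0$ for $z\ge0.46$. For
$z\le0.46$ the ratio $(\sinh\xi)/z$ increases with $z$. At $z=0.46$ we have
$5(z-1-\ln z)>1.18$, so $\sinh\xi<1$ there. It follows that
$\chi\le\sinh\xi<z/0.46$, and $\Gamma>0$ in this range as well. Thus $V$ increases
on both sides of $x=0$, and in particular $V\ge0$ on the whole valley. The squared
inflaton mass in the vacuum is $M\Gamma=M^2[1+{\cal O}(a/M)]$.

We now consider inflation. For $x\ge1.7$ we have $z<1/4$, and (\ref{xi}) gives
$\xi\le\sinh\xi<\frac12(0.113)^\kappa$. Expanding (\ref{V}), we find
\begin{equation}
V=v^2-3m(2\mu+m)+6(\mu+m)\frac{\mu\xi}{\kappa}-3\mu^2\left(\chi^2+\frac{\xi^2}{\kappa^2}\right),
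\end{equation}
which completes the proof of the second statement. The remainder falls off as
$z^{5\kappa}$. The range $x\ge1.7$ contains all but roughly the last e-fold of
Starobinsky inflation, so the predictions $n_s\simeq0.965$ and $r\simeq0.0035$ for
55 e-folds are retained. At smaller $x$, the potential departs from the Starobinsky
form by less than $0.07M^2$.

It remains to show that the valley is stable. Let $\vartheta$ be the canonical
fluctuation of ${\rm Im}\,T$, and let $(s_1+is_2)/\sqrt2$ be that of $\phi$, so
that $\rho=\vartheta^2+(s_1^2+s_2^2)/2$ to second order. On the valley
$\partial_i\partial_{\bar\jmath}\rho=\delta_{ij}$. The quartic term changes $K$ by
$-b\rho^2$, and at second order it affects the potential only through the metric:
\begin{equation}
\delta V=2b\left(\rho F^2+\Big|\sum_iF_i\,\partial_i\rho\Big|^2\right)
\;\ge\;bF^2\left(2\vartheta^2+s_1^2+s_2^2\right).
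\label{quartic}
\end{equation}
This adds at least $2bF^2$ to each transverse squared mass. Hence (\ref{main})
follows if the transverse mass matrix at $b=0$ is bounded below by $-24\kappa^2F^2$.

At $b=0$, Eqs.~(\ref{d2}) and (\ref{d3}) give
\begin{equation}
V_{i\bar\jmath}=(\M^2)_{ij}+\frac23V\delta_{ij}-\frac43F_iF_j\,,\qquad
V_{22}=\dot A\dot h-Ah\equiv P\,.
\label{hess}
\end{equation}
In the second relation we have used $\nabla_2\M_{22}=\nabla_{\bar1}\M_{22}=0$,
which holds because $W$ has no $\phi^3$ term and $K$ is invariant under phase
rotations of $\phi$. The real and imaginary fluctuations decouple, and the sum of
their mass matrices is $2V_{i\bar\jmath}$. The real matrix is diagonal, because
(\ref{transport}) holds all along the valley. Its entries are $V''=d^2V/dx^2$ and
\begin{equation}
m_1^2=h^2+\dot B^2+\frac23V-\frac43B^2+P\,.
\label{m1}
\end{equation}
The imaginary matrix therefore defines the quadratic form
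\begin{align}
{\cal Q}={}&2(\M_{11}\vartheta+\dot Bs_2)^2+2(\dot B\vartheta+hs_2)^2
+\frac43V(\vartheta^2+s_2^2)-\frac83(\dot A\vartheta+Bs_2)^2
-V''\vartheta^2-m_1^2s_2^2\nonumber\\
\ge{}&2(\M_{11}\vartheta+\dot Bs_2)^2-(V''+2\dot B^2)\,\vartheta^2
-(P+\dot B^2)\,s_2^2-\frac83F^2(\vartheta^2+s_2^2)\,.
\label{Q}
\end{align}
For the inequality we have used $V\ge0$ and $2(u+w)^2-w^2\ge-2u^2$, with
$u=\dot B\vartheta$ and $w=hs_2$. The quantities appearing here follow from
(\ref{dots}) and (\ref{Gamma}):
\begin{align}
\M_{11}&=\chi\dot v-q\sigma\chi v^2-A\,,\qquad
\dot B=v\left(q\chi^2\sqrt{\sigma U}+\dot v\sqrt{\sigma/U}\right),\label{e1}\\
P&=\chi^2v^2\left[2+3q^2\sigma\chi^2v^2-2q\chi^2\dot v+q\sigma\frac{v^2\dot v}{U}
-\frac{6\mu^2\dot v^2}{U^2}-\frac{v\ddot v}{U}\right]+\chi v^2\ell A-2A^2\,,\label{e2}\\
V''&=\dot v\,\Gamma+v\ddot v
+v^2\left[3q\sigma\chi A-3\chi^2+6\kappa^2\sigma\chi^2(2\chi^2-1)\right].\label{e3}
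\end{align}

To estimate them we set $M=1$, so that $q=20\kappa/3$ and
$U=\frac34[(1-z)^2+0.09]$. We have $0\le A<0.151$, $v^2\le F^2$ and $A^2\le F^2/3$.
The Cauchy-Schwarz inequality gives $z^2/U<16.2$, whence $z/U<16$ and
$|v|z/U<4.1$. For $z\le2$ we have $v^2\le3/4$ and $U<0.82$. For $z\ge2$ we have
$U\le z^2$, and $z\sinh\xi$ is decreasing, so $\chi z\le(32/e^4)^\kappa<0.01$.
Since $\sigma\chi^4\le4/27$ and $\sigma\chi\le1/2$, it follows that for all $z$
\begin{equation}
\chi z\le2\,,\qquad \sigma\chi^2z\le1\,,\qquad \sigma\chi^4v^2\le\frac19\,,\qquad
\sigma\chi^4U\le(0.35)^2\,.
\end{equation}
Inserting these bounds in (\ref{e1}) and (\ref{e2}), and using $\kappa\ge10$, we
obtain
\begin{align}
\dot B^2&\le(0.35q+4.1)^2F^2\le7.6\,\kappa^2F^2\,,\label{b1}\\
P&\le\left(q^2/3+1.2q+10\right)F^2\le15.8\,\kappa^2F^2\,,\label{b2}\\
P&\ge-(4q+39)F^2\ge-3.1\,\kappa^2F^2\,.\label{b3}
\end{align}
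Eqs.~(\ref{m1}) and (\ref{b3}) give $m_1^2\ge-4\kappa^2F^2$, which settles the real
direction.

For the imaginary directions we distinguish two regions. If $|1-z|\ge0.1$, then
$z^2/v^2\le162$ and $z/v^2\le147$. Since $\dot v^2+v\ddot v=z(2z-1)$,
Eq.~(\ref{e3}) gives
\begin{equation}
V''\le\left(324+19\kappa+1.5\kappa^2\right)v^2\le7\kappa^2F^2\,.
\end{equation}
We drop the square in (\ref{Q}). The coefficients of $\vartheta^2$ and $s_2^2$ are
then at least $-22.3\,\kappa^2F^2$ and $-23.5\,\kappa^2F^2$, respectively.

If $|1-z|\le0.1$, then $qI\le0.027\kappa$, so
$\kappa^2\sigma\le\kappa^2/\sinh^2\xi<10^{-5}$ and $\dot B^2<10^{-3}F^2$. Up to
errors below $10^{-3}$, we have $\M_{11}=z-A$ and $V''\le z(2z-1)-3Az$. We now
keep part of the square, using
\begin{equation}
2(\M_{11}\vartheta+\dot Bs_2)^2\ge\frac43\M_{11}^2\vartheta^2-4\dot B^2s_2^2\,,\qquad
\frac43(z-A)^2-z(2z-1)+3Az\ge z-\frac23z^2>0.29\,.
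\end{equation}
The term $-V''\vartheta^2$ is thereby compensated, and (\ref{b2}) gives
${\cal Q}\ge-16\kappa^2F^2(\vartheta^2+s_2^2)$. This completes the proof of
(\ref{main}). We have not tried to optimize the constant 24.

Three remarks complete the discussion of modulus fixing. First, in the vacuum
(\ref{quartic}) and (\ref{hess}) give
\begin{equation}
m^2_{{\rm Re}\,\phi}=(12b-2)\,a^2\,,\qquad
m^2_{{\rm Im}\,\phi}=(12b-2)\,a^2+4m^2\,,
\end{equation}
so for $b=10^4$ and $a_2\ll a_1$ the modulus is about 350 times heavier than the
gravitino. Second, a moving inflaton adds $(dx/dt)^2$ times a sectional curvature
to each squared mass~\cite{RT}. The quartic term changes $g_{xx}$ by
$-6b\vartheta^2-b(s_1^2+s_2^2)$, so these curvatures are $6b-2/3$ for $\vartheta$
and $b-1/6$ for $s_{1,2}$, and both are positive.

Third, $W$ is holomorphic in the wedge $|\arg T|<\pi/(20\kappa)$. There
$|\arg\sinh\xi|\le10\kappa|\arg T|<\pi/2$ for $|z|\le3$, and $|\sinh\xi|<1$ for
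$|z|\ge3$, so the branch cuts of $\xi$ are avoided. The zeros of $U$, at
$z=1\pm0.3i$, also lie outside the wedge. The wedge extends to
$|\vartheta|\simeq0.19/\kappa$, beyond the distance $1/\sqrt{6b}<0.12/\kappa$ at
which the quartic term ceases to be a correction to the metric.

We can now return to radiative corrections. Ref.~\cite{EGKKO} traced their growth
to two sources, an unbounded gravitino mass and a singular one-loop K\"ahler
potential. The logarithmic part of the latter is~\cite{GJ,EGKKO}
\begin{equation}
K^{(1)}=\frac{\ln Q^2}{32\pi^2}\left({\rm Tr}\,\M\bar\M-2F^2-4|Z|^2\right),
\end{equation}
where $Q$ is the renormalization scale. On our plateau, up to terms of order
$z^{5\kappa}$,
\begin{equation}
A=m+\mu\,,\qquad F_i=(0,\sqrt U)\,,\qquad \M_{11}=-A\,,\qquad
\M_{12}=\frac{v\dot v}{\sqrt U}\,,\qquad \M_{22}=2A\,.
\end{equation}
All of these are at most of order $M$ and are analytic in $z$ at $z=0$. The
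curvature is constant along the valley, because the rescaling $T\to cT$,
$\phi\to\sqrt c\,\phi$ is an isometry of (\ref{K}). Both sources of growth are
therefore absent.

The largest correction is of order $b^2$ and comes from the three transverse
scalars, whose squared masses on the plateau are $4bF^2+{\cal O}(M^2)$. Their
Coleman-Weinberg potential $\Delta V$ satisfies
\begin{equation}
\Delta V\simeq\frac{3b^2F^4}{4\pi^2}\left(\ln\frac{4bF^2}{Q^2}-\frac32\right),\qquad
\frac{\Delta V'}{V'}\simeq\frac{3b^2F^2}{2\pi^2}\left(\ln\frac{4bF^2}{Q^2}-1\right).
\end{equation}
For $b=10^4$ the last prefactor is at most $2\times10^{-3}$, however large $x$
becomes. To first order in $z$, this correction is absorbed by a rescaling of $M$
and a shift of $x$. The expansion parameter of the quartic term is $bF\simeq0.1$.

The correction can be reduced much further by letting $b$ depend on
$T+T^\dagger$, since only its local value enters (\ref{quartic}). For $z\le1/4$
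the terms containing $\chi$ in (\ref{e1})--(\ref{e3}) are negligible,
$\dot B^2<0.13F^2$, and $V''$ and $P$ are negative. Eqs.~(\ref{m1}) and (\ref{Q})
then give $m_\perp^2\ge(2b-3)F^2$, so $b$ may fall to 2 on the plateau.

One may wonder whether the large number $\kappa$ could have been avoided.
Eqs.~(\ref{FM}) and (\ref{transport}) rely only on covariant identities. They hold
in any two-field model with real analytic couplings and a geodesic valley of real
field values, whatever its K\"ahler potential. Suppose that in such a model
$V\ge V_1>0$ for $\tau\ge\tau_1$. If $B$ vanishes identically, then
$\dot A^2\ge V_1+3A^2$, and the gravitino mass eventually grows at least as fast as
$e^{\sqrt{3/2}\,x}$. A bounded gravitino mass therefore requires a transverse
$F$-term.

Suppose then that $|A|\le A_{\max}$ and that $A$ is not constant. Let $\lambda$ be
a bound on the superpotential mass of the modulus in units of the inflaton
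$F$-term, $|h-2A|\le\lambda|\dot A|$. By (\ref{transport}),
$|\dot B|\le\lambda|B|$. Wherever $\tau\ge\tau_1$ and $B^2<V_1/2$, we have
$\dot A^2>V_1/2$. Since $A$ is bounded, $B^2$ must reach $V_1/2$ at some
$\tau\le\tau_2\equiv\tau_1+2A_{\max}\sqrt{2/V_1}$. If $F^2=3a^2$ in the vacuum at
$\tau=0$, this requires
\begin{equation}
\lambda\;\ge\;\frac1{2\tau_2}\,\ln\frac{V_1}{6a^2}\,.
\label{log}
\end{equation}
Some coupling must therefore grow at least logarithmically with the hierarchy. In
our model we may take $\lambda=\sup|v\ell|<7\kappa$, with $\kappa\simeq\ln(2\mu/a)$,
so this growth is attained up to a constant factor.

The construction also applies to a general curvature parameter $\alpha>0$ and to
other potentials. We multiply $\rho$ by $\alpha$, replace the prefactor $-3$ in
(\ref{K}) by $-3\alpha$ and $b/3$ by $b/(3\alpha)$, and replace $(2T)^{3/2}$ and
$\phi$ in (\ref{W}) by $(2T)^{3\alpha/2}$ and $\sqrt\alpha\,\phi$. Then
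$\tau=\frac12\sqrt{3\alpha}\ln2T$. In units $M=1$, let $v(\tau)$ be any real
analytic function satisfying
\begin{equation}
v(0)=0\,,\qquad \dot v\ge c\,e^{-k|\tau|}\,,\qquad |\dot v|+|\ddot v|\le C(1+|v|)
\end{equation}
for some positive $c$, $k$ and $C$. This class includes the $\alpha$-Starobinsky
potentials, the potentials $v^2\propto\tanh^2(x/\sqrt{6\alpha})$, and power-law
plateaux such as $v^2\propto x^2/(1+x^2)$. We define $\xi$ by (\ref{I}), with $I$
the integral of $v$, and replace $Mz$ by $\dot v$ in (\ref{h}).

Eqs.~(\ref{dots}), (\ref{vac}), (\ref{Gamma}), (\ref{quartic}) and
(\ref{e1})--(\ref{e3}) are then unchanged, and (\ref{hess}) changes only by terms
bounded by a constant times $F^2$. We choose $\mu$ small enough that $\dot v>4\mu$
on the interval $J$ where $I\le2\mu$. Since $3A<4\mu$, we have $\Gamma>0$ on $J$.
Outside $J$ we have $\chi\le\xi\le e^{-\kappa I/(2\mu)}$, where $I$ grows at least
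linearly in $|\tau|$, while $v$ grows at most exponentially. For large $\kappa$ it
follows that $\Gamma>0$ outside $J$ too, and that $V=v^2-3m(2\mu+m)$ there up to
exponentially small terms.

It also follows that $\chi^2U$, $\chi\dot v$, $\dot v^2/U$ and $v\ddot v/U$ are
bounded independently of $\kappa$. Hence $\dot B^2$ and $|P|$ are at most a
constant times $\kappa^2F^2$, and so is $V''$ outside any fixed neighbourhood of
$\tau=0$. In a small enough neighbourhood $\sigma$ is exponentially small and
$\frac43\M_{11}^2-V''\ge\dot v^2/3-v\ddot v+o(1)>0$, as before. For all
sufficiently large $\kappa$, the valley is therefore exact, has a single minimum
and a bounded gravitino mass, and obeys (\ref{main}) with 24 replaced by a
constant independent of $\kappa$.

Finally, we return to $\alpha=1$ and add Standard Model fields $X^i$. We include
$-|X^i|^2/3$ inside the logarithm in (\ref{K}), and add bilinear and trilinear
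terms $W_2(X)$ and $W_3(X)$ to (\ref{W}). The valley remains an exact solution at
$X^i=0$. In the vacuum $W_T=3m$, and the quartic term does not contribute. The
no-scale potential then gives, in the low-energy limit,
\begin{equation}
V_{SM}=\sum_i\left|\frac{\partial W}{\partial X^i}\right|^2
-m_{3/2}\left(W_2+{\rm h.c.}\right)+12a_1a_2\left(1+\frac23\sum_i|X^i|^2\right).
\end{equation}
Thus $m_0\simeq0$, $A_0=0$ and $B_0=-m_{3/2}$, the pattern obtained
in~\cite{ENOV3} with an additional untwisted Polonyi field. Gaugino masses arise
if the gauge kinetic function depends on $\phi$, and a dependence on $T$ lets the
inflaton decay into gauge fields~\cite{EGNO}.

We have shown that two chiral fields suffice to combine a Starobinsky plateau,
low-scale supersymmetry breaking and dark energy, with a modulus that is fixed
exactly and a gravitino mass that stays below the inflationary Hubble rate. The
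supersymmetry-breaking $F$-term is an exponentially small remnant of the one that
drives inflation. The price is a non-polynomial superpotential, whose form we have
chosen and not derived from a symmetry or from string theory. The cosmological
constant is still tuned, through the constant term in $A$. Our stability result
concerns small fluctuations of $T$ and $\phi$ about the valley. Tunnelling, and
the production of modulus quanta and gravitinos while the inflaton oscillates,
require separate studies.

\end{document}
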